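\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cU}{\mathcal U}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}

\begin{document}

\title{Divisibility and decoherence of an open quantum system:
role of commuting couplings and of the positivity of the energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all divisible (semigroup) evolutions of a finite-level system
which can be generated exactly when the coupling commutes with a finitely
degenerate environment Hamiltonian. They coincide with those which can be
generated by a total Hamiltonian bounded from below. A Lindblad generator
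with jump operators $L_j$ belongs to this class if and only if it has an
invertible stationary state and $\sum_jL_j^\dagger L_j$ is a linear
combination of $1$, the $L_j$ and the $L_j^\dagger$. This corrects and
completes the commutator criterion of Khalil and Richert, and answers a
question of Burgarth and Facchi. If the environment is non-degenerate, only
pure dephasing is possible, and the decoherence rates which occur are exactly
the $\ell_1$ distances.
\end{abstract}

\noindent PACS numbers: 02.50.Ga, 03.65.Db, 03.65.Yz

\noindent Keywords: open quantum systems, divisibility, positive Hamiltonians,
decoherence.

\section{General introduction}

Which memoryless evolutions of an open system $S$ can be produced, without
any approximation, by an environment $E$ and a time-independent Hamiltonian
$H=H_S+H_E+H_{SE}$? Khalil and Richert~\cite{kr} proposed to read the answer
from commutators, and gave $[H_E,H_{SE}]=0$ as a sufficient condition for
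divisibility. Burgarth and Facchi~\cite{bf} found a positive Hamiltonian
which dephases a qubit exponentially, and asked which other Markovian
evolutions are compatible with an energy bounded from below. We show that the
two structural conditions lead to the same class of semigroups, and we
characterize this class for every finite dimension of $S$.

The first part of the paper concerns divisibility. Section 2 reviews earlier
work and fixes the definitions. Section 3 contains the classification and the
construction of the Hamiltonians, and Section 4 summarizes it. The second
part concerns decoherence. Section 5 treats non-degenerate environments and
pure dephasing, and Section 6 applies the results to standard models.
Section 7 discusses their limits. Appendices A to E contain the proofs which
are not given in the text.

\section{Semigroups and Hamiltonian models}

The generators of quantum dynamical semigroups were found in
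refs.~\cite{gks,lin}. In finite dimension every such semigroup is the
reduction of a unitary group~\cite{dav}. A dilation based on a clock was
given in ref.~\cite{bfh}, and dilations with time-dependent Hamiltonians in
refs.~\cite{dmb,ve2}. These constructions do not provide a time-independent
Hamiltonian with a lower bound.

Several restrictions on $H$ are known. A lower bound forbids the exponential
decay of the survival amplitude of the total system~\cite{kha}. A dissipative
semigroup cannot come from a bounded Hamiltonian~\cite{ve1}. More recently,
Nakabayashi~\cite{nak} showed that it cannot come from a Hamiltonian bounded
from below if all the initial product states have finite mean energy. These
last two results apply to all dissipative generators alike. They leave open
which generators are possible under the lower bound alone.

In the other direction, a qubit with a static random level splitting follows
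a semigroup when the splitting has a Cauchy distribution~\cite{kgb}. The
model of ref.~\cite{bf} is a version of this example with $H\geq0$. We are not
aware of an earlier positive Hamiltonian for a dissipative semigroup other
than pure dephasing, or of a classification under either of our two
conditions.

\subsection{Mathematical definitions}

\noindent{\bf 1) Channels}

The space of $S$ is $\mathbb C^d$, and $\hbar=1$. The $d\times d$ matrices
form a Hilbert space $M_d$ with scalar product $(X|Y)=\Tr X^\dagger Y$. To a
map $\Theta(\rho)=\sum_aA_a\rho B_a^\dagger$ we associate its process matrix
\begin{equation}
\chi(\Theta)=\sum_a|A_a)(B_a| ,
\end{equation}
an operator on $M_d$ which depends only on $\Theta$. The map is completely
positive if and only if $\chi(\Theta)\geq0$~\cite{choi}. The range of
$\chi(\Theta)$ is then the span of the Kraus operators, which we call the
\emph{Kraus space} of $\Theta$.

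We write $\Theta\geq\Theta'$ if $\Theta-\Theta'$ is completely positive,
$\|\Theta\|$ for the operator norm of $\chi(\Theta)$, and $\Theta^*$ for the
dual map. A \emph{channel} is a completely positive trace-preserving map. It
satisfies $0\leq\chi\leq d$, so two channels differ by at most $d$ in norm.

\medskip
\noindent{\bf 2) Models and divisibility}

A \emph{model} consists of a separable Hilbert space $\cH_E$, a density
operator $\rho_E$ on it, and a self-adjoint operator $H$ on
$\mathbb C^d\otimes\cH_E$. Its \emph{evolution} is
\begin{equation}
\Phi_t(\rho)=\Tr_E\big[e^{-itH}(\rho\otimes\rho_E)e^{itH}\big],
\qquad t\geq0 .
\end{equation}
As in Eq.~(20) of ref.~\cite{kr}, we call it \emph{divisible} if
$\Phi_{t+s}=\Phi_t\Phi_s$ for all $t,s\geq0$. Since $\Phi_t$ is continuous,
this means $\Phi_t=e^{t\cL}$ with~\cite{gks,lin}
\begin{equation}\label{gkls}
\cL(\rho)=-i[h_0,\rho]+\sum_jL_j\rho L_j^\dagger-\tfrac12(D\rho+\rho D),
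\qquad D=\sum_jL_j^\dagger L_j ,
\end{equation}
where $h_0$ is Hermitian and the sums are finite.

\medskip
\noindent{\bf 3) Commuting models}

Write $\cH_E=\int^\oplus\cK_x\,d\mu(x)$, where $H_E$ acts on $\cK_x$ as the
number $x$. The dimension of $\cK_x$ is the \emph{degeneracy} of the energy
$x$. We understand $[H_E,H_{SE}]=0$ in the strong sense, namely that $H_{SE}$
acts separately on each $\mathbb C^d\otimes\cK_x$. Then
\begin{equation}
H=\int^\oplus(x+H_x)\,d\mu(x),
\end{equation}
where $H_x$ is the restriction of $H_S+H_{SE}$.

Without a condition on the degeneracy this is no restriction, since any model
can be written with $H_E=0$. We therefore call a model \emph{commuting} if
$[H_E,H_{SE}]=0$ and $\dim\cK_x<\infty$ for almost all $x$. No uniform bound
on $\dim\cK_x$ is required. The evolution of a commuting model is
\begin{equation}\label{mix}
\Phi_t(\rho)=\int\Tr_{\cK_x}
\big[e^{-itH_x}(\rho\otimes\rho_x)e^{itH_x}\big]\,dp(x),
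\end{equation}
where $p$ is the distribution of $H_E$ in the state $\rho_E$ and $\rho_x$ is
a density matrix on $\cK_x$.

\section{Divisibility and the structure of the Hamiltonian}

\subsection{Particular case: discrete environments}

The argument of ref.~\cite{kr} follows the system for one fixed state of the
environment which is left invariant by the coupling. For such a state the
evolution is unitary, hence divisible. Divisibility is in general lost in the
sum over these states.

For example, take two qubits with $H_S=0$, $H_E=\omega\sigma_z$,
$H_{SE}=g\,\sigma_z\otimes\sigma_z$, and let $E$ start in an eigenstate of
$\sigma_x$. The off-diagonal element of $\rho$ is multiplied by $\cos2gt$,
which violates the semigroup law. The usual recurrence argument shows that
this failure is general.

\begin{proposition}\label{discrete}
If $H_E$ has pure point spectrum in a commuting model and the evolution is
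divisible, then every $\Phi_t$ is a unitary conjugation.
\end{proposition}

\begin{proof}
By Eq.~\eqref{mix}, $\Phi_t$ is a uniformly convergent sum of trigonometric
polynomials. It is thus almost periodic, and $\Phi_{t_n}\to\id$ along some
sequence $t_n\to\infty$. Since $\Phi_{t_n}=\Phi_{t_n-t}\Phi_t$, any limit
point of the channels $\Phi_{t_n-t}$ is an inverse of $\Phi_t$. A channel
whose inverse is a channel is a unitary conjugation.
\end{proof}

\subsection{General case: the criterion}

With a continuous spectrum dissipation becomes possible. Our main result says
exactly which semigroups occur.

\begin{theorem}\label{main}
Let $\cL$ be a generator of the form \eqref{gkls}. Consider the conditions
\begin{itemize}
\item[\rm(C1)] $\cL(\sigma)=0$ for some invertible density matrix $\sigma$;
\item[\rm(C2)] $\sum_jL_j^\dagger L_j\in
\operatorname{span}\{1,L_1,L_1^\dagger,L_2,L_2^\dagger,\dots\}$.
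\end{itemize}
The following statements are equivalent.
\begin{itemize}
\item[\rm(i)] $e^{t\cL}$ is the evolution of a commuting model.
\item[\rm(ii)] $e^{t\cL}$ is the evolution of a model with $H$ bounded from
below.
\item[\rm(iii)] {\rm(C1)} and {\rm(C2)} hold.
\item[\rm(iv)] {\rm(C1)} holds, and there are a Hermitian matrix $h$, a number
$\gamma>0$ and a channel $\Psi$ such that
\begin{equation}\label{poisson}
\cL(\rho)=-i[h,\rho]+\gamma\big(\Psi(\rho)-\rho\big).
\end{equation}
\end{itemize}
In that case the commuting model can be chosen with $H\geq0$, $H_E\geq0$ and
$\rho_E$ pure.
\end{theorem}

Statement (ii) assumes no commutation relation and no bound on any moment of
the energy. Equation \eqref{poisson} describes collisions whose rate does not
depend on the state of $S$. We prove the implications in cyclic order.

\medskip
\noindent{\bf 1) From (i) to (ii)}

Replace $x+H_x$ by $\|H_x\|+H_x\geq0$. This leaves Eq.~\eqref{mix} unchanged.
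The same mechanism underlies the example of ref.~\cite{bf}.

\medskip
\noindent{\bf 2) From (ii) to (iii)}

Condition (C1) comes from long times. It follows from an argument of
Khalfin's type~\cite{kha}, given in Appendix A. Condition (C2) comes from
short times: if it fails, the derivative of a certain amplitude jumps at
$t=0$, which is impossible when the spectrum lies on a half-line. The proof
is in Appendix B.

\medskip
\noindent{\bf 3) From (iii) to (iv)}

Since $D$ is Hermitian, (C2) can be written as
$D=c-\sum_j(\bar a_jL_j+a_jL_j^\dagger)$ with $c$ real. The operators
$L_j'=L_j+a_j$ then satisfy $\sum_jL_j'^\dagger L_j'=\gamma1$, where
$\gamma=c+\sum_j|a_j|^2\geq0$. Replacing $L_j$ by $L_j'$ in
Eq.~\eqref{gkls} adds $\frac12\sum_j[\bar a_jL_j-a_jL_j^\dagger,\rho]$, which
is compensated by a change of $h_0$. If $\gamma>0$ we take
$\Psi(\rho)=\gamma^{-1}\sum_jL_j'\rho L_j'^\dagger$. If $\gamma=0$ all $L_j'$
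vanish, and Eq.~\eqref{poisson} holds with $\Psi=\id$ and any positive rate.

\medskip
The remaining implication, from (iv) to (i), requires a construction.

\subsection{Construction of the environment}

\noindent{\bf 1) Admissible curves}

Fix a subspace $\cA\subset M_d$ which contains $1$, and an integer $N\geq1$.
Let $I_\cA$ be the orthogonal projection of $M_d$ onto $\cA$, and put
$w(t)=\min(t,1)$.

A \emph{curve} is a continuous family of channels $\Gamma_t$, $t\geq0$, with
Kraus spaces contained in $\cA$, such that $\Gamma_0=\id$ and
$\lim_{t\to\infty}\Gamma_t$ exists. It is \emph{admissible} if
\begin{itemize}
\item[(a)] $\chi(\Gamma_t)\geq c\,w(t)^NI_\cA$ for some $c>0$ and all $t$;
\item[(b)] for each $\theta\in(0,1)$, $\Gamma_t\geq\theta\,\id$ for all
sufficiently small $t$.
\end{itemize}
For a Hermitian matrix $h$ we write $\cU_t(\rho)=e^{-ith}\rho\,e^{ith}$. The
following lemma is proved in Appendix C.

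\begin{lemma}\label{adm}
If {\rm(iv)} holds, then $\Gamma_t=e^{t\cL}\cU_{-t}$ is an admissible curve
for some $\cA$ and $N$.
\end{lemma}

\noindent{\bf 2) Clocks}

The building block is Feynman's clock~\cite{fey}, driven by a spin rotation
as in ref.~\cite{per}. Let $\Theta_0=\id,\Theta_1,\dots,\Theta_n$ be channels.
Choose unitaries $W_k$ on $\mathbb C^d\otimes\mathbb C^{d^2}$, with $W_0=1$,
such that
\[
\Theta_k(\rho)=\Tr_{\mathbb C^{d^2}}
\big[W_k(\rho\otimes|0\rangle\langle0|)W_k^\dagger\big].
\]
The clock space $\mathbb C^{n+1}$ is the symmetric subspace of $n$ qubits.
Its basis vector $|k\rangle$ has $k$ excitations. The operator
$\Sigma=\sum_{i=1}^n\sigma_x^{(i)}$ satisfies
\[
|\langle k|e^{-is\Sigma}|0\rangle|^2=b_{n,k}(\sin^2s),\qquad
b_{n,k}(z)=\binom nkz^k(1-z)^{n-k}.
\]
On $\mathbb C^d\otimes\cK$, with $\cK=\mathbb C^{d^2}\otimes\mathbb C^{n+1}$,
define
\begin{equation}\label{clockH}
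H(\omega)=W(h+\omega\Sigma)W^\dagger,\qquad
W=\sum_kW_k\otimes|k\rangle\langle k| .
\end{equation}
Because $W_0=1$, for every $\psi\in\mathbb C^d$ we have
\[
e^{-itH(\omega)}\big(\psi\otimes|0\rangle\otimes|0\rangle\big)
=\sum_k\langle k|e^{-i\omega t\Sigma}|0\rangle\,
W_k\big(e^{-ith}\psi\otimes|0\rangle\big)\otimes|k\rangle .
\]
The reduced evolution is therefore
\begin{equation}\label{clockev}
\sum_kb_{n,k}(\sin^2\omega t)\,\Theta_k\,\cU_t .
\end{equation}
To remove the recurrences we spread the frequency. A \emph{clock curve} is a
family
\begin{equation}\label{clock}
M_t=\int_0^1\sum_{k=0}^nb_{n,k}\big(\sin^2(\omega(y)t)\big)\,\Theta_k\,dy,
\qquad\omega(y)=\omega_0(1+\eta y),
\end{equation}
where $\omega_0,\eta>0$ and the $\Theta_k$ have Kraus spaces in $\cA$. It has
a limit as $t\to\infty$, being a finite combination of the integrals
$\int_0^1e^{2ij\omega(y)t}dy$, $j\in\mathbb Z$. Appendix D proves the
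following approximation property.

\begin{lemma}\label{approx}
Let $T$ be a curve which equals $\id$ on an interval $[0,\delta]$,
$\delta>0$. For every $\varepsilon>0$ there is a clock curve $M$ such that
$\|M_t-T_t\|\leq\varepsilon\,w(t)^{N+1}$ for all $t\geq0$.
\end{lemma}

\noindent{\bf 3) Exact realization}

Together with Lemma~\ref{adm}, the next theorem completes the proof of
Theorem~\ref{main}. It does not assume the semigroup law.

\begin{theorem}\label{real}
Let $\Gamma$ be an admissible curve and $h$ a Hermitian matrix. Then
$\Gamma_t\,\cU_t$ is the evolution of a commuting model with $H_S=h$,
$H_E\geq0$, $H\geq0$ and $\rho_E$ pure.
\end{theorem}

\begin{proof}
We first write $\Gamma=\frac12M+\frac12\Gamma'$, where $M$ is a clock curve
and $\Gamma'$ is admissible for the same $\cA$ and $N$.

By (b) there is $\delta>0$ such that $\Gamma_t\geq\frac23\id$ on
$[0,2\delta]$. Let $u$ be a continuous function with values in $[0,1]$, equal
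to $0$ on $[0,\delta]$ and to $1$ on $[2\delta,\infty)$. The curve
\[
T_t=(1-u(t))\,\id+u(t)\,\Gamma_t
\]
satisfies $T_t\leq\frac32\Gamma_t$ for all $t$. Apply Lemma~\ref{approx} to
$T$ with $\varepsilon=c/4$, where $c$ is the constant in (a), and put
$\Gamma'=2\Gamma-M$. All the process matrices are supported on $\cA$, so
\[
\chi(\Gamma_t')=\chi(2\Gamma_t-T_t)-\chi(M_t-T_t)
\geq\Big(\frac c2\,w(t)^N-\frac c4\,w(t)^{N+1}\Big)I_\cA
\geq\frac c4\,w(t)^NI_\cA .
\]
Thus $\Gamma_t'$ is completely positive. It preserves the trace, is
continuous, starts at $\id$ and has a limit. Hence $\Gamma'$ is a curve which
satisfies (a).

To check (b), let $\theta\in(0,1)$, $\theta_1=(1+\theta)/2$ and
$\theta_1<\theta_2<1$. For small $t$ we have $T_t=\id$ and
$\id\leq\Gamma_t/\theta_2$. Therefore
\begin{align*}
\chi(\Gamma_t'-\theta\,\id)
&=2\chi(\Gamma_t-\theta_1\id)-\chi(M_t-T_t)\\
&\geq\Big[2\Big(1-\frac{\theta_1}{\theta_2}\Big)c\,t^N
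-\frac c4\,t^{N+1}\Big]I_\cA ,
\end{align*}
which is non-negative for small $t$. So $\Gamma'$ is admissible.

We now repeat this step. The constant $c$ changes each time, but the weight
$\frac12$ does not. After $q$ steps the remainder is $2^{-q}$ times a
channel. Hence, uniformly in $t$,
\begin{equation}\label{series}
\Gamma_t=\sum_{r=1}^\infty2^{-r}M_t^{(r)},
\end{equation}
where every $M^{(r)}$ is a clock curve.

Let $\cK^{(r)}$, $\omega^{(r)}(y)$ and $H^{(r)}(\omega)$ be the space, the
frequency and the Hamiltonian \eqref{clockH} which belong to $M^{(r)}$. Choose
disjoint intervals $[x_r,x_r+1]$ with
$x_r\geq\max_{0\leq y\leq1}\|H^{(r)}(\omega^{(r)}(y))\|$. Put
\[
\cH_E=\bigoplus_{r\geq1}L^2\big([x_r,x_r+1];\cK^{(r)}\big),
\]
and let $H_E$ be the multiplication by $x$. For $x$ in the $r$-th interval
define
\[
H_x=H^{(r)}\big(\omega^{(r)}(x-x_r)\big),\qquad
\Omega(x)=2^{-r/2}\,|0\rangle\otimes|0\rangle .
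\]
With $H_S=h$, $H_{SE}=\int^\oplus(H_x-h)\,dx$ and
$\rho_E=|\Omega\rangle\langle\Omega|$, this is a commuting model, and
$x+H_x\geq0$. By Eqs.~\eqref{mix} and \eqref{clockev}--\eqref{series} its
evolution is $\Gamma_t\,\cU_t$.
\end{proof}

A single clock also answers a question raised in the outlook of
ref.~\cite{ve2}. Let $T_t$, $0\leq t\leq t_f$, be any continuous family of
channels with $T_0=\id$. Take $h=0$, $\omega=\pi/(2t_f)$ and
$\Theta_k=T_{t_k}$, where $\sin^2\omega t_k=k/n$. By Bernstein's approximation
theorem, the evolution \eqref{clockev} tends to $T_t$ uniformly as
$n\to\infty$. So on a compact time interval any such family is approximated
by finite-dimensional \emph{time-independent} Hamiltonians.

\section{Summary}

\begin{itemize}
\item The relation $[H_E,H_{SE}]=0$ does not by itself give divisibility. In a
commuting model a dissipative semigroup requires a continuous spectrum.
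\item Commuting models and models with energy bounded from below generate the
same semigroups.
\item There are exactly two obstructions: the failure of (C1), which is seen
at long times, and the failure of (C2), which is seen at short times.
\end{itemize}

\section{Divisible decoherence}

\subsection{Non-degenerate environments}

Suppose that $\dim\cK_x=1$. This is the setting of ref.~\cite{kr}, where the
coupling is diagonal in the eigenbasis of $H_E$. Equation \eqref{mix} becomes
an average over $d\times d$ Hamiltonians,
\begin{equation}\label{ens}
\Phi_t(\rho)=\int e^{-itH_x}\rho\,e^{itH_x}\,dp(x).
\end{equation}
Here divisibility can be decided directly on the Hamiltonian. For a qubit
with a fixed eigenbasis the role of the Cauchy law is known~\cite{kgb}. The
next theorem shows that a fixed eigenbasis is forced, and determines the
rates in every dimension. A constant is counted as a Cauchy variable of width
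zero.

\begin{theorem}\label{nondeg}
The evolution \eqref{ens} is divisible if and only if
\begin{itemize}
\item $p$-almost all $H_x$ are diagonal in one orthonormal basis, with
eigenvalues $\epsilon_j(x)$, and
\item each difference $\epsilon_j-\epsilon_k$ has a Cauchy distribution under
$p$.
\end{itemize}
If $\gamma_{jk}$ is the half-width of this distribution, then
$|\rho_{jk}(t)|=e^{-\gamma_{jk}t}|\rho_{jk}(0)|$. A matrix $(\gamma_{jk})$
occurs in some such model if and only if $\gamma_{jk}=\|y_j-y_k\|_1$ for
vectors $y_1,\dots,y_d$ in some $\mathbb R^n$.
\end{theorem}

The proof is given in Appendix E.

\subsection{Pure dephasing with a positive Hamiltonian}

Let $h_0$ and the jump operators $L_1,\dots,L_n$ be diagonal in a basis
$|j\rangle$. Associate to the level $j$ the point
$\xi_j=(\langle j|L_a|j\rangle)_{a=1}^n\in\mathbb C^n$. The decoherence rates
are $\gamma_{jk}=\frac12|\xi_j-\xi_k|^2$.

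\begin{corollary}\label{sphere}
Such a semigroup is generated by a Hamiltonian bounded from below, or
equivalently by a commuting model, if and only if $\xi_1,\dots,\xi_d$ lie on a
common sphere. The model can then be chosen so that $H\geq0$,
$[H_E,H_{SE}]=0$ and $[H_S,H_{SE}]=0$.
\end{corollary}

\begin{proof}
The state $1/d$ is stationary, so (C1) holds. Condition (C2) reads
$|\xi_j|^2=c-2\operatorname{Re}\langle a,\xi_j\rangle$ for some $a$ and $c$.
This says that $|\xi_j+a|$ does not depend on $j$.

In this case $h$ and the space $\cA$ of Appendix C consist of diagonal
matrices. The $W_k$ can thus be taken of the form
$\sum_j|j\rangle\langle j|\otimes W_{k,j}$, and then every $H_x$ commutes with
$h$.
\end{proof}

\section{Allowed and forbidden evolutions: models}

We call a semigroup \emph{allowed} if it satisfies the equivalent statements
of Theorem~\ref{main}.

\subsection{Relaxation}

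\noindent a) Generic generators

Suppose that $1$ and the $L_j$ span $M_d$, which holds on an open dense set of
generators. Then (C2) is trivial. Let $\sigma$ be a stationary state and $Q$
the projection onto its kernel. From
$0=\Tr Q\cL(\sigma)=\sum_j\Tr QL_j\sigma L_j^\dagger$ we get
$QL_j\sigma^{1/2}=0$. Hence $QA\sigma^{1/2}=0$ for all $A\in M_d$, so $Q=0$
and (C1) holds. All these semigroups are allowed. In particular, the example
of ref.~\cite{bf} does not rely on a special feature of dephasing.

\medskip
\noindent b) The Bloch equations

Take a qubit with $h_0\propto\sigma_z$ and jump operators
$\sqrt{\gamma_\downarrow}\,\sigma_-$, $\sqrt{\gamma_\uparrow}\,\sigma_+$ and
$\sqrt{\gamma_z}\,\sigma_z$, where $\gamma_\downarrow>0$. Up to a multiple of
$1$, $D=\frac12(\gamma_\downarrow-\gamma_\uparrow)\sigma_z$. Therefore
\[
\text{(C1)}\iff\gamma_\uparrow>0,\qquad
\text{(C2)}\iff\gamma_z>0\ \text{ or }\ \gamma_\uparrow=\gamma_\downarrow .
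\]
The two conditions are independent. Relaxation at zero temperature is never
allowed. At a finite non-zero temperature it is forbidden without pure
dephasing, and allowed with any amount of it.

\medskip
\noindent c) An explicit model with twofold degeneracy

Let $\cK_x=\mathbb C^2$, $\rho_x=1/2$ and
$H_x=\sum_{a=1}^3g_a(x)\,\sigma_a\otimes\sigma_a$. Choose the $g_a$ to be
independent centred Cauchy variables under $p$, with half-widths $\lambda_a$.
For fixed $x$ the observable $\sigma_1$ is multiplied by
$\cos(2g_2t)\cos(2g_3t)$, whose average is $e^{-2(\lambda_2+\lambda_3)t}$. The
other components follow by cyclic permutation. This is the semigroup with
\[
\cL(\rho)=\sum_a\lambda_a(\sigma_a\rho\sigma_a-\rho).
\]
By Theorem~\ref{nondeg}, a non-degenerate commuting model cannot produce it if
at least two of the $\lambda_a$ are positive.

\subsection{Decoherence}

Consider the collective dephasing of a spin, with the single jump operator
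$L\propto J_z$. The points $\xi_j$ are distinct and lie on a line, which meets
a sphere at most twice. By Corollary~\ref{sphere} this semigroup is allowed
for spin $1/2$ and forbidden for every larger spin.

Next take three levels whose points $\xi_j$ form an obtuse triangle. They lie
on a circle, so the semigroup is allowed. But the rates violate the triangle
inequality, so by Theorem~\ref{nondeg} a commuting model needs a degenerate
environment.

\section{Final comments}

Theorem~\ref{main} concerns exact equality for all $t\geq0$, a
finite-dimensional system and a product initial state. It does not affect the
use of a forbidden generator as a weak-coupling approximation. It also does
not exclude infinite thermal reservoirs, whose time evolution has a generator
which is not bounded from below.

The Hamiltonians of Section 3.3 establish existence and are not proposed as
realistic reservoirs. By ref.~\cite{nak}, any model with $H\geq0$ for a
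dissipative semigroup has initial states of infinite mean energy, and ours are
no exception. Our construction also allows the degeneracy to grow with the
energy. We have not determined which semigroups remain when it is bounded by a
fixed number $m\geq2$.

\section{Appendix A: the long-time condition}

Assume (ii). After adding a constant to $H$ and purifying $\rho_E$, we may
suppose that $H\geq0$ and $\rho_E=|\Omega\rangle\langle\Omega|$. For real $t$
define the isometry $V_t\psi=e^{-itH}(\psi\otimes\Omega)$. For a Hermitian
$X\in M_d$ the spectral theorem gives
\begin{equation}\label{amp}
F_X(t):=\Tr\big[XV_0^\dagger V_t\big]
=\int_{[0,\infty)}e^{-it\lambda}\,d\nu_X(\lambda),
\end{equation}
where $\nu_X$ is a finite real signed measure. In particular $F_X$ is bounded
and $F_X(-t)=\overline{F_X(t)}$.

Since $e^{t\cL}$ is bounded for $t\geq0$, the eigenvalues of $\cL$ have
non-positive real part, and those on the imaginary axis have no non-trivial
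Jordan blocks. So the time average
\begin{equation}\label{avg}
\bar\Phi=\lim_{\tau\to\infty}\frac1\tau\int_0^\tau\Phi_t\,dt
\end{equation}
exists, and $\sigma=\bar\Phi(1/d)$ is a stationary state. Let $Q$ be the
projection onto its kernel. We show that $Q=0$.

The function $f(t)=\Tr Q\Phi_t(1)$ is non-negative. It has the form
$f_0(t)+O(e^{-2\alpha t})$, where $\alpha>0$ and $f_0$ is a trigonometric
polynomial. By almost periodicity $f_0\geq0$. Its mean is $d\Tr Q\sigma=0$,
so $f_0=0$. The Cauchy--Schwarz inequality gives, for $t\geq0$,
\[
|F_Q(t)|^2=\big|\Tr V_0^\dagger(Q\otimes1)V_t\big|^2\leq d\,f(t).
\]
Hence $F_Q(t)=O(e^{-\alpha|t|})$ on the whole real line. By Fourier inversion
$\nu_Q$ has a real-analytic density. This density vanishes on $(-\infty,0)$,
and therefore everywhere. Thus $\Tr Q=F_Q(0)=0$, which proves (C1).

\section{Appendix B: the short-time condition}

We keep the notation of Appendix A. For an orthonormal basis $e_a$ of $\cH_E$
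write $V_t=\sum_aK_a(t)\otimes e_a$. For $t\geq0$ the $K_a(t)$ are Kraus
operators of $\Phi_t$. For Hermitian $X$ put
$v_X(t)=\sum_a\Tr[XK_a(t)]\,e_a\in\cH_E$. These vectors are continuous in $t$,
and
\begin{equation}\label{gram}
\langle v_Y(t),v_X(t)\rangle=(X|\chi(\Phi_t)|Y),\qquad
F_X(t)=\langle\Omega,v_X(t)\rangle,\qquad v_1(0)=d\,\Omega .
\end{equation}
With $G=-ih_0-\frac12D$, Eq.~\eqref{gkls} gives, as $t\downarrow0$,
\begin{equation}\label{chiexp}
\chi(\Phi_t)=|1)(1|+t\Big[|G)(1|+|1)(G|+\sum_j|L_j)(L_j|\Big]+O(t^2).
\end{equation}

Now let $X$ be Hermitian with $\Tr X=0$ and $\Tr XL_j=0$ for all $j$. Put
$\kappa=\Tr XG$. By Eqs.~\eqref{gram} and \eqref{chiexp},
\[
\|v_X(t)\|^2=O(t^2),\qquad
\langle d^{-1}v_1(t),v_X(t)\rangle=\kappa t+O(t^2).
\]
Since $\|\Omega-d^{-1}v_1(t)\|\to0$, it follows that $F_X(t)=\kappa t+o(t)$ as
$t\downarrow0$. By conjugation, $F_X(t)=-\bar\kappa t+o(|t|)$ as
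$t\uparrow0$. As $F_X$ is bounded, we also have $|F_X(t)|\leq C|t|$ on
$\mathbb R$.

We claim that the two slopes are equal. This is an instance of Lindel\"of's
principle that the boundary values of a bounded analytic function cannot
jump, and we give a direct proof. For $\lambda\geq0$, closing the contour in
the lower half-plane gives
$\int_{\mathbb R}e^{-i\lambda t}(t-i)^{-3}dt=0$. By Eq.~\eqref{amp} and
Fubini's theorem,
\[
\int_{\mathbb R}\frac{F_X(st)}{s}\,\frac{dt}{(t-i)^3}=0
\qquad\text{for all }s>0 .
\]
The integrand is bounded by the integrable function $C|t|(1+t^2)^{-3/2}$.
Letting $s\downarrow0$ we obtain
\[
0=\kappa\int_0^\infty\frac{t\,dt}{(t-i)^3}
-\bar\kappa\int_{-\infty}^0\frac{t\,dt}{(t-i)^3}
=\frac i2(\kappa+\bar\kappa)=-\frac i2\Tr XD .
\]
The orthogonal complement of $\operatorname{span}\{1,L_j,L_j^\dagger\}$ is
closed under the adjoint, so it is spanned by the Hermitian matrices $X$ just
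considered. We have shown that $D$ is orthogonal to it. This is (C2).

\section{Appendix C: proof of Lemma \ref{adm}}

Write $\Psi(\rho)=\sum_jB_j\rho B_j^\dagger$ and
$B_j(s)=e^{-ish}B_je^{ish}$. Let $\cA$ be the algebra generated by $1$ and all
$B_j(s)$, $s\in\mathbb R$.

\medskip
\noindent{\bf 1) Finite times}

With $\Psi_s=\cU_s\Psi\,\cU_{-s}$ we have
$\dot\Gamma_t=\gamma\,\Gamma_t(\Psi_t-\id)$. Hence
\begin{equation}\label{dyson}
\Gamma_t=e^{-\gamma t}\Big[\id+\sum_{n\geq1}\gamma^n
\int_{0<s_1<\dots<s_n<t}\Psi_{s_1}\cdots\Psi_{s_n}\,ds_1\cdots ds_n\Big].
\end{equation}
All the terms are completely positive. So $\Gamma_t\geq e^{-\gamma t}\id$,
which gives property (b).

For $t>0$, Eq.~\eqref{dyson} shows that $(X|\chi(\Gamma_t)|X)=0$ if and only
if $X$ is orthogonal to $1$ and to all products
$B_{j_1}(s_1)\cdots B_{j_n}(s_n)$ with $0<s_1<\dots<s_n<t$. By analyticity in
the $s_k$ this is equivalent to $X\perp\cA$. The Kraus space of $\Gamma_t$ is
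thus exactly $\cA$ for every $t>0$.

\medskip
\noindent{\bf 2) Existence of the limit}

We use a standard argument for semigroups with a faithful stationary state
(see e.g.\ ref.~\cite{fri}). Let $\Pi$ be the spectral projection of $\cL$ for
its eigenvalues on the imaginary axis, so that $(\id-\Pi)e^{t\cL}\to0$ and
$\Pi(\sigma)=\sigma$. The range $\mathcal N$ of $\Pi^*$ is spanned by matrices
$A$ with $\cL^*(A)=i\lambda A$, $\lambda$ real. For any $A$,
\[
\cL^*(A^\dagger A)-\cL^*(A)^\dagger A-A^\dagger\cL^*(A)
=\gamma\sum_j[A,B_j]^\dagger[A,B_j].
\]
For such an eigenvector the second and third terms on the left cancel. Taking
the trace against the invertible stationary state $\sigma$ gives $[A,B_j]=0$
for all $j$. Then $\Psi^*(A)=A$, and so $[h,A]=\lambda A$.

It follows that $A$ commutes with all $B_j(s)$ and that
$e^{t\cL^*}(A)=\cU_t^*(A)$. Therefore $\mathcal N$ commutes with $\cA$, and
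$\Pi e^{t\cL}=\Pi\,\cU_t$. We conclude that
\begin{equation}\label{limit}
\Pi\,\Gamma_t=\Pi,\qquad
\Gamma_t=\Pi+(\id-\Pi)e^{t\cL}\cU_{-t}\longrightarrow\Pi .
\end{equation}
In particular $\Pi$ is a channel whose Kraus space $\mathcal J$ lies in $\cA$.

\medskip
\noindent{\bf 3) The Kraus space of the limit}

Let $1-Q$ be the orthogonal projection onto a subspace of $\mathbb C^d$ which
is invariant under $\cA$. Then $QB=QBQ$ for all $B\in\cA$, so
$\Pi^*(Q)=Q\,\Pi^*(Q)\,Q\leq Q$. Moreover $\Tr\sigma(Q-\Pi^*(Q))=0$. Hence
$Q=\Pi^*(Q)\in\mathcal N$, and $Q$ commutes with $\cA$.

Every invariant subspace thus has an invariant complement. A unital matrix
algebra with this property is semisimple, and each of its right ideals has the
form $e\cA$ with $e$ an idempotent~\cite{lam}.

The Kraus space of a composition is spanned by the products of Kraus
operators. So the first relation in Eq.~\eqref{limit} shows that $\mathcal J$
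is a right ideal, $\mathcal J=e\cA$. The range of $\sigma=\Pi(\sigma)$ then
lies in the range of $e$. Since $\sigma$ is invertible, $e=1$ and
$\mathcal J=\cA$.

\medskip
\noindent{\bf 4) The lower bound}

The determinant of $\chi(\Gamma_t)$ restricted to $\cA$ is analytic in $t$,
including at $t=0$. It is positive for $t>0$ and has a positive limit at
infinity. It is therefore at least $c'w(t)^N$ for some $c'>0$ and $N\geq1$.
All eigenvalues of $\chi(\Gamma_t)$ are at most $d$, so property (a) follows.

\section{Appendix D: proof of Lemma \ref{approx}}

We may assume $\delta\leq1$. Put
$\varepsilon'=\frac\varepsilon4(\delta/2)^{N+1}$.

\medskip
\noindent{\bf 1) Folding the time axis}

Choose $R>0$ such that $\|T_s-T_{s'}\|\leq\varepsilon'$ for $s,s'\geq R$. By
uniform continuity on $[0,2R]$ there is $\eta\in(0,1]$ such that
$\|T_{(1+\eta y)t}-T_t\|\leq\varepsilon'$ for all $t\geq0$ and $y\in[0,1]$.
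Choose
\[
\ell\geq\max\Big(4R,\ 2\pi,\ \frac{18\,dR}{\eta\,\varepsilon'}\Big).
\]
Let $r(s)$ be the distance from $s$ to $\ell\mathbb Z$, and define
\[
\widetilde T_t=\int_0^1T_{r((1+\eta y)t)}\,dy .
\]

If $t\leq\ell/4$, then $r((1+\eta y)t)=(1+\eta y)t$, so
$\|\widetilde T_t-T_t\|\leq\varepsilon'$.

If $t>\ell/4$, then $t>R$, and $s=(1+\eta y)t$ is uniformly distributed on an
interval of length $\eta t$. This interval meets at most $\eta t/\ell+2$ of
the intervals $(j\ell-R,j\ell+R)$. The probability that $r(s)<R$ is thus at
most
\[
\frac{2R}{\ell}+\frac{4R}{\eta t}\leq\frac{18R}{\eta\ell}
\leq\frac{\varepsilon'}d .
\]
On this event $\|T_{r(s)}-T_t\|\leq d$, and outside it
$\|T_{r(s)}-T_t\|\leq\varepsilon'$. So
$\|\widetilde T_t-T_t\|\leq2\varepsilon'$.

Finally, $\widetilde T_t=T_t=\id$ for $t\leq\delta/2$. By the choice of
$\varepsilon'$,
\begin{equation}\label{fold}
\|\widetilde T_t-T_t\|\leq\frac\varepsilon2\,w(t)^{N+1}
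\qquad\text{for all }t\geq0 .
\end{equation}

\noindent{\bf 2) Bernstein polynomials}

Put $\omega_0=\pi/\ell$ and $g(z)=T_{\omega_0^{-1}\arcsin\sqrt z}$ for
$z\in[0,1]$. Then $g(\sin^2\omega_0s)=T_{r(s)}$. The function $g$ is
continuous and equals $\id$ on an interval $[0,z_0]$ with $z_0>0$. Its
Bernstein polynomials $g_n(z)=\sum_kb_{n,k}(z)\,g(k/n)$ converge uniformly to
$g$.

Choose $z_1\in(0,z_0]$ with $z_1^{z_0/2}\leq1/4$. For $z\leq z_1$ and
$nz_0/2\geq N+1$,
\[
\|g_n(z)-g(z)\|\leq d\sum_{k>nz_0}\binom nkz^k
\leq d\,2^nz^{nz_0}\leq d\,2^{-n}z^{N+1}.
\]
On $[z_1,1]$ we use the uniform convergence. For $n$ large enough we obtain
\begin{equation}\label{bern}
\|g_n(z)-g(z)\|\leq\frac\varepsilon2\,z^{N+1}
\qquad\text{for all }z\in[0,1].
\end{equation}

Let $M$ be the clock curve \eqref{clock} with $\Theta_k=g(k/n)$. Then
\[
M_t-\widetilde T_t=\int_0^1(g_n-g)\big(\sin^2(\omega(y)t)\big)\,dy .
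\]
Since $\omega(y)\leq2\pi/\ell\leq1$, we have $\sin^2(\omega(y)t)\leq w(t)$.
Equations \eqref{fold} and \eqref{bern} now give the lemma.

\section{Appendix E: proof of Theorem \ref{nondeg}}

\noindent{\bf 1) The Hamiltonians commute}

The time average of $\rho\mapsto e^{-itH_x}\rho\,e^{itH_x}$ is the orthogonal
projection $\mathcal P_x$ of $M_d$ onto the commutant of $H_x$. By dominated
convergence the average \eqref{avg} is $\bar\Phi=\int\mathcal P_x\,dp(x)$. If
the evolution is divisible, then $\bar\Phi^2=\bar\Phi$, and so
\[
\int(\mathcal P_x-\bar\Phi)^2\,dp(x)=\bar\Phi-\bar\Phi^2=0 .
\]
Each $\mathcal P_x-\bar\Phi$ is self-adjoint on $M_d$, so
$\mathcal P_x=\bar\Phi$ for almost all $x$. These $H_x$ all have the same
commutant, which contains each of them. They therefore commute and have a
common orthonormal eigenbasis.

\medskip
\noindent{\bf 2) The Cauchy law}

Whenever there is a common eigenbasis,
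$\rho_{jk}(t)=\phi_{jk}(t)\rho_{jk}(0)$ with
$\phi_{jk}(t)=\int e^{-it(\epsilon_j-\epsilon_k)}dp$. Divisibility then means
that $\phi_{jk}(t)=e^{-(\gamma_{jk}+i\omega_{jk})t}$ for $t\geq0$, with
$\gamma_{jk}\geq0$ and $\omega_{jk}$ real. Since
$\phi_{jk}(-t)=\overline{\phi_{jk}(t)}$, this holds if and only if
$\epsilon_j-\epsilon_k$ has the Cauchy law with centre $\omega_{jk}$ and
half-width $\gamma_{jk}$.

\medskip
\noindent{\bf 3) The rates}

For $C\subset\{1,\dots,d\}$ put $\Delta^C_{jk}=|1_C(j)-1_C(k)|$. The
non-negative combinations of the matrices $\Delta^C$ form the cut cone. It is
closed, and its elements are exactly the matrices of $\ell_1$ distances
between $d$ points~\cite{dl}.

For real numbers $\epsilon_1,\dots,\epsilon_d$ and $R>0$, let
$C(s)=\{j:s\leq\epsilon_j\leq s+R\}$. Then
\[
\min(|\epsilon_j-\epsilon_k|,R)
=\frac12\int_{\mathbb R}\Delta_{jk}^{C(s)}\,ds .
\]
This matrix lies in the cut cone, and so does its average over $p$. For
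Cauchy differences the average is
\[
\int_0^Rp\big(|\epsilon_j-\epsilon_k|>s\big)\,ds
=\frac2\pi\,\gamma_{jk}\log R+O(1),\qquad R\to\infty .
\]
Dividing by $\log R$ and passing to the limit shows that $(\gamma_{jk})$ lies
in the cut cone.

Conversely, let $\gamma_{jk}=\sum_C\lambda_C\Delta^C_{jk}$ with
$\lambda_C\geq0$. Let $p$ be the uniform measure on $[0,1]$, and let $Z_C(x)$
be independent standard Cauchy variables on this space. Put
$\epsilon_j=\sum_C\lambda_CZ_C1_C(j)$. Half-widths add for independent Cauchy
variables, so $\epsilon_j-\epsilon_k$ is Cauchy with half-width
$\gamma_{jk}$.

\begin{thebibliography}{99}

\bibitem{kr} T. Khalil and J. Richert, ``Divisibility and coherence properties
of an open quantum system: role of the interaction with the environment'',
arXiv:1605.09555

\bibitem{bf} D. Burgarth and P. Facchi, ``Positive Hamiltonians can give
purely exponential decay'', Phys. Rev. A 96 (2017) 010103

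\bibitem{gks} V. Gorini, A. Kossakowski and E. C. G. Sudarshan, J. Math. Phys.
17 (1976) 821

\bibitem{lin} G. Lindblad, Commun. Math. Phys. 48 (1976) 119

\bibitem{dav} E. B. Davies, Z. Wahrscheinlichkeitstheorie verw. Gebiete 23
(1972) 261

\bibitem{bfh} D. Burgarth, P. Facchi and R. Hillier, ``Control of quantum
noise: on the role of dilations'', arXiv:2010.00279

\bibitem{dmb} B. Dive, F. Mintert and D. Burgarth, ``Quantum simulations of
dissipative dynamics: time-dependence instead of size'', arXiv:1503.01010

\bibitem{ve2} F. vom Ende, ``Finite-dimensional Stinespring curves can
approximate any dynamics'', arXiv:2306.03667

\bibitem{kha} L. A. Khalfin, Sov. Phys. JETP 6 (1958) 1053

\bibitem{ve1} F. vom Ende, Open Syst. Inf. Dyn. 30 (2023) 2350003

\bibitem{nak} H. Nakabayashi, ``Exact Markovian dissipation requires singular
energy resources'', arXiv:2606.19510

\bibitem{kgb} C. Kropf, C. Gneiting and A. Buchleitner, ``Effective dynamics
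of disordered quantum systems'', Phys. Rev. X 6 (2016) 031023

\bibitem{choi} M.-D. Choi, Linear Algebra Appl. 10 (1975) 285

\bibitem{fey} R. P. Feynman, Found. Phys. 16 (1986) 507

\bibitem{per} A. Peres, Phys. Rev. A 32 (1985) 3266

\bibitem{fri} A. Frigerio, Commun. Math. Phys. 63 (1978) 269

\bibitem{lam} T. Y. Lam, ``A First Course in Noncommutative Rings'', 2nd
edition, Springer, 2001, Chapters 1 and 2

\bibitem{dl} M. M. Deza and M. Laurent, ``Geometry of Cuts and Metrics'',
Springer, 1997, Chapter 4

\end{thebibliography}

\end{document}
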